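\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\Tb}{\overline{\Theta}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\QQ}{\widehat{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Murphy's law for Morin singularities and their Thom polynomials}
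\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let us first recall what Thom polynomials are, and how they have been
computed so far. A recent survey is \cite{ohmoto}.

A map-germ $\Psi:(\C^n,0)\to(\C^k,0)$, $n\le k$, has a nilpotent algebra
$A_\Psi$: the maximal ideal of the source modulo the components of $\Psi$.
The germs with $A_\Psi\cong t\C[t]/t^{d+1}$ are the \emph{Morin
singularities} of order $d$. Their $d$-jets form a subvariety $\Theta_d$ of
a vector space, and the \emph{Thom polynomial} $\Tp_d^{n\to k}$ is the
equivariant Poincar\'e dual of the closure $\Tb_d$. It expresses, in Chern
classes, the locus where a sufficiently generic holomorphic map has this
singularity. The set $\Theta_d$ itself is easy to parametrize. The
difficulty lies in its boundary.

The problem of computing $\Tp_d^{n\to k}$ for all $d$ is due to Thom.
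B\'erczi and Szenes \cite{bsz} reduced it, by equivariant localization, to
finding one polynomial $\QQ_d$, the class of the closure of a Borel orbit.
They determined $\QQ_d$ for $d\le6$, and suggested that the general case
might be reduced to a toric orbit \cite[\S8]{bsz}. Kazarian \cite{kaz}
identified their orbit with a space of multiplication tables, Feh\'er and
Rim\'anyi \cite{fr} localized on the Hilbert scheme of points, and B\'erczi
\cite{berczi} obtained residue formulas from blow-ups of a non-reductive
quotient. Behind all these works stands the same variety, the
\emph{curvilinear component} of the punctual Hilbert scheme of $\C^n$. One
would like to dominate it by an explicit space on which integration is a
finite sum of products. For $n=2$ such a sum is known
\cite{briancon,haiman}.

The goal of this paper is to show that, in general, the boundary of the
Morin singularities is as complicated as the moduli spaces of algebraic
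geometry, and that the Thom polynomials detect this. All the varieties
above make sense over $\Z$, and our main result, Theorem \ref{main}, says:

\smallskip\noindent
\emph{Every integral projective variety of positive dimension, in any
characteristic, is a fiber of a flat family parametrized by an open subset
of a boundary divisor of some curvilinear component over $\Z$.}
\smallskip

The statement has force when the variety cannot be lifted to characteristic
zero, or when it has general moduli. In the first case the divisor must be
a new component of a fiber over a prime, and we obtain (Theorem
\ref{charthm}):

\smallskip\noindent
\emph{Let $p$ be a prime. For all large $d$ with $p\nmid d+1$, and all
$n\ge d$, $k\ge n(d+1)$, the Thom polynomial $\Tp_d^{n\to k}$ in
characteristic $p$ differs from the complex one. Even the degrees of the
two varieties $\Tb_d$ differ.}
\smallskip

The polynomial $\QQ_d$ depends on the characteristic too (Corollary
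\ref{qcor}), while the class of a toric orbit does not. In the second case
we obtain a statement over $\C$ (Theorem \ref{modulithm}):

\smallskip\noindent
\emph{Let $g\ge24$. For large $d$, and $n,k$ as above, a boundary divisor of
$\Tb_d$ dominates the moduli space $\mathcal M_g$. No equivariant resolution
of the curvilinear component has finitely many torus-fixed points: some
component of its fixed locus dominates $\mathcal M_g$.}
\smallskip

We do not find a closed formula for $\Tp_d^{n\to k}$. What we prove is that
two natural kinds of formula do not exist: those which hold in all
characteristics, and those obtained by localization on a smooth model with
isolated fixed points. A formula of some other kind, valid only in
characteristic zero, is not excluded. Our results also say nothing about
small relative dimension, such as $k=n$.

The name ``Murphy's law'' comes from Vakil \cite{vakil}, whose non-liftable
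surfaces we use. For finite schemes, results of this type were proved by
Erman \cite{erman} for graded Hilbert schemes and by Jelisiejew \cite{jel}
for the Hilbert scheme of points. Farkas, Pandharipande and Sammartano
\cite{fps} found irrational components of the latter. From these works we
borrow the idea of storing a projective variety in a truncated graded
algebra, and from \cite{pinkham,jel} the systematic use of the scaling
action. Their theorems, however, concern other components. The curvilinear
component is a rational variety, and its fundamental class could well have
been insensitive to pathologies in high codimension. The new point is that
they occur in codimension \emph{one}. For recent work on which algebras
degenerate to which, see \cite{bsv,kr}.

Our method is to shrink a curvilinear scheme towards the origin. If the
limit remembers the scheme up to scale, then a boundary divisor passes
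through the limit. We construct a test curve which follows the cone over a
given variety $X$ near $t=0$, and a rational normal curve near $t=\infty$.
The first part stores $X$ in the limit. The second acts as a ruler, against
which all coefficients of the test curve can be read off.

The paper is organized as follows. In \S\ref{sec:basic} we set up the
integral models. The criterion for a boundary divisor is proved in
\S\ref{sec:scaling}. We construct the test curve in \S\ref{sec:curve}, and
verify the criterion for it in \S\ref{sec:rigid}. The main result and its
consequences are in \S\ref{sec:main}, and we return to $\QQ_d$ in
\S\ref{sec:q}. The notation is listed in \S\ref{sec:list}.

\section{Morin singularities over the integers}\label{sec:basic}

\subsection{The setup}
Let $\kk$ be an algebraically closed field. Put $P=\kk[y_1,\dots,y_n]$, and
denote by $P_l$ and $P_{\le l}$ the spaces of forms of degree $l$ and of
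polynomials of degree at most $l$. Let $\m=(y_1,\dots,y_n)$, and
\[
\J_d(n)=\m/\m^{d+1},\qquad \J_d(n,k)=\J_d(n)^{\oplus k},\qquad
E=\kk[t]/t^{d+1}.
\]
For $\Psi\in\J_d(n,k)$, let $A_\Psi$ be the quotient of $\J_d(n)$ by the
ideal generated by the components of $\Psi$. Set
\[
\Theta_d=\{\Psi\in\J_d(n,k);\ A_\Psi\cong tE\}.
\]
The diagonal tori of the source and the target act on $\J_d(n,k)$ with the
weights $\theta_j-\lambda_{i_1}-\dots-\lambda_{i_l}$. As in \cite{bsz}, the
Thom polynomial is the multidegree of $\Tb_d$. It has integer coefficients
and depends on $\kk$ only through the characteristic $p\ge0$. We denote it
by $\Tp_d^{n\to k}[p]$.

We need three standard facts about the multidegree of an invariant closed
subscheme \cite[Ch.~8]{ms}. It is determined by the multigraded Hilbert
series. It is the sum of the multidegrees of the top-dimensional
components, counted with multiplicities. Finally, the substitution
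$\lambda_i=0$, $\theta_j=1$ turns every weight into $1$, and hence turns the
multidegree into the usual degree of a cone, which is positive.

\subsection{The curvilinear component}
The ideals of codimension $d$ in $\J_d(n)$ form a closed subscheme
$\mathcal H$ of a Grassmannian over $\Z$. We identify its $\kk$-points with
the corresponding $\m$-primary ideals of $P$, of colength $d+1$.

A \emph{test curve} is a surjective homomorphism $\gamma:P\to E$ with
$\gamma(\m)=tE$. Its kernel is called a \emph{curvilinear} ideal. These
ideals form an open subscheme $\CC^\circ\subset\mathcal H$, covered by $n$
affine spaces. The first of them parametrizes the test curves with
\begin{equation}\label{chart}
\gamma(y_1)=t,\qquad\gamma(y_i)\in tE\quad(i\ge2).
\end{equation}
Thus $\CC^\circ$ is smooth over $\Z$, with geometrically irreducible fibers
of dimension $d(n-1)$. The \emph{curvilinear component} $\CC$ is the closure
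of $\CC^\circ$ in $\mathcal H$. It is integral, and projective and flat over
$\Z$.

\begin{defi}
A \emph{boundary divisor} is a prime divisor $\Delta\subset\CC$ disjoint
from $\CC^\circ$. It is \emph{vertical at $p$} if it lies in the fiber of
$\CC$ over the prime $p$, and \emph{horizontal} if it dominates $\Spec\Z$.
\end{defi}

A vertical boundary divisor is an irreducible component of
$\CC\otimes\mathbb F_p$. Its general point is a limit of curvilinear ideals
in characteristic zero, but is not such a limit in characteristic $p$.

\subsection{From ideals to map-jets}

\begin{prop}\label{transfer}
Let $k\ge n(d+1)$, and let $\Delta$ be a boundary divisor.
\begin{enumerate}
\item If $\Delta$ is horizontal, then for each component $\Delta_1$ of
$\Delta\otimes\C$ the complex variety $\Tb_d$ has a prime divisor, disjoint
from $\Theta_d$, which is birational to a vector bundle over $\Delta_1$.
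\item If $\Delta$ is vertical at $p$, then
$\Tp_d^{n\to k}[0]-\Tp_d^{n\to k}[p]$ is the multidegree of a nonzero
effective cycle. In particular it is positive at $\lambda_i=0$,
$\theta_j=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the vector bundle
$\mathcal S=\{(I,\Psi);\ \Psi\in I^{\oplus k}\}$ over $\CC$, and the proper
map $\ev:\mathcal S\to\J_d(n,k)$, both over $\Z$. Let
$\mathcal S'\subset\mathcal S$ be the open set where $\Psi$ generates $I$.
It meets every fiber of the bundle. Indeed, $P/I$ has a basis of $d+1$
monomials closed under division, and $I$ is generated by the relations which
express their products with the $n$ variables.

The set $\mathcal S'$ is the preimage of the open set
$\{\dim A_\Psi\le d\}$, and $\ev$ is injective on its geometric points. Over
any $\kk$, the part of $\mathcal S'$ lying over $\CC^\circ$ maps onto
$\Theta_d$. Hence the image $\boldsymbol\Theta=\ev(\mathcal S)$, with its
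reduced structure, is integral and flat over $\Z$, and
$\boldsymbol\Theta\otimes\C=\Tb_d$. Moreover, $\ev(\mathcal S|_\Delta)$ is a
prime divisor of $\boldsymbol\Theta$. An injective map in characteristic
zero is birational onto its image, so (1) follows.

The multigraded pieces of the coordinate ring of $\boldsymbol\Theta$ are
finitely generated and torsion-free. So $\boldsymbol\Theta\otimes\Fp$ has
the same Hilbert series as $\boldsymbol\Theta\otimes\C$, and its multidegree
is $\Tp_d^{n\to k}[0]$. One of its top-dimensional components is the variety
$\Tb_d$ over $\Fp$. If $\Delta$ is vertical at $p$, then the components of
$\ev(\mathcal S|_\Delta)\otimes\Fp$ are top-dimensional as well. They differ
from $\Tb_d$, since their general points are not Morin singularities.
Additivity gives (2).
\end{proof}

\section{Scaling and boundary divisors}\label{sec:scaling}

\subsection{The scaling chart}\label{sec:chart}
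Fix a test curve $\gamma$ as in \eqref{chart}, with kernel $I$. It defines a
filtration $F_l=\gamma(P_{\le l})$ of $E$, with $F_{-1}=0$, and a
homogeneous ideal $J$, the \emph{leading ideal}:
\begin{equation}\label{leading}
J_l=\{f\in P_l;\ \gamma(f)\in F_{l-1}\},\qquad
P/J=\bigoplus_l F_l/F_{l-1}.
\end{equation}
Choose a set $\mathcal B$ of monomials which is a basis of $P/J$. Those of
degree at most $l$ map to a basis of $F_l$.

Let $U\subset\CC$ be the affine open set on which $\mathcal B$ is a basis of
the quotient. Its coordinate ring is generated by the coefficients in the
expansions
\[
\mu\equiv\sum_{b\in\mathcal B}c_{\mu,b}\,b,\qquad
\mu\text{ a monomial of degree at most }d .
\]
The scaling action of $\mathbb G_m$ on affine space makes $\OO(U)$ a graded
domain, in which $c_{\mu,b}$ has weight $\deg\mu-\deg b$. At the point $I$
the coordinates of negative weight vanish. Hence $s\cdot I$ has a limit in
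$U$ as $s\to0$, and this limit is $J$.

We introduce three closed subschemes.
\begin{itemize}
\item $U^0\subset U$ is defined by the vanishing of the coordinates of
nonzero weight. It parametrizes homogeneous ideals.
\item $U^-\subset U$ is defined by the vanishing of the coordinates of
positive weight. The limit as $s\to\infty$ is a retraction
$\pi:U^-\to U^0$.
\item $U_J^+\subset U\otimes\kk$ is defined by requiring that the
coordinates of negative weight vanish, and that those of weight zero take
the same values as at $J$. It contains $I$.
\end{itemize}

\subsection{Rigid test curves}
By a \emph{derivation} we mean a linear map $D:P\to E$ with
$D(fg)=\gamma(f)Dg+\gamma(g)Df$, such that $Dy_1=0$ and $Dy_i\in tE$ for all
$i$. These are the tangent vectors to the chart \eqref{chart} at $\gamma$.

\begin{defi}\label{defrigid}
A derivation $D$ is \emph{invisible} if
\begin{equation}\label{invisible}
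Df\in F_{l-1}\quad\text{for all }l\text{ and all }f\in I\cap P_{\le l}.
\end{equation}
The test curve $\gamma$ is \emph{rigid} if $\dim F_1\ge3$ and the invisible
derivations form a space of dimension at most $1$.
\end{defi}

\begin{prop}\label{criterion}
If $\gamma$ is rigid, then there is a boundary divisor $\Delta$ with
$J\in\Delta\cap U\subset U^-$.
\end{prop}

\begin{proof}
We first show that $U_J^+$ has dimension at most $1$ at $I$. Let
$\gamma+\eps D$, $\eps^2=0$, be a tangent vector to $U_J^+$, and let
$f\in I\cap P_{\le l}$. The degree-$l$ part of $f$ lies in $J_l$. So, by the
equations of $U_J^+$, the element $(\gamma+\eps D)(f)=\eps Df$ is a
$\kk[\eps]$-linear combination of the elements $(\gamma+\eps D)(b)$ with
$b\in\mathcal B$ and $\deg b<l$. The $\gamma(b)$ are linearly independent,
so the coefficients are multiples of $\eps$, and $Df\in F_{l-1}$. Thus $D$
is invisible, which proves the bound.

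Next we form a weighted deformation to the normal cone (compare
\cite{drinfeld}). Write $w(c)$ for the weight of a coordinate $c$, and let
\[
R'=\Z\bigl[\,s,\ \ c\ \ (w(c)\ge0),\ \ s^{w(c)}c\ \ (w(c)<0)\,\bigr]
\subset\OO(U)[s,s^{-1}].
\]
Then $V=\Spec R'$ is integral, of dimension $\dim U+1$. There are two
morphisms $\iota,\psi:V\to U$, given by $\iota^*c=c$ and
$\psi^*c=s^{w(c)}c$. Let $V_0=\{s=0\}$. Clearly $\psi(V_0)\subset U^-$.

The coordinates of negative weight vanish at $I$, so evaluation at $I$ maps
$R'$ into $\kk[s]$. Setting $s=0$ we obtain a point $v\in V_0(\kk)$ with
$\iota(v)=I$ and $\psi(v)=J$. On the fiber of $\psi|_{V_0}$ over $J$, all
generators of $R'$ are constant except the coordinates of positive weight.
So $\iota$ embeds this fiber into $U_J^+$, and the fiber has dimension at
most $1$ at $v$.

Let $V_1$ be an irreducible component of $V_0$ through $v$. We are dealing
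with integral schemes of finite type over $\Z$, so the principal ideal
theorem gives $\dim V_1=\dim U$. By semicontinuity, the generic fiber of
$V_1$ over its image has dimension at most $1$. Hence the closure of
$\psi(V_1)$ in $U$ is irreducible, has dimension at least $\dim U-1$,
contains $J$, and lies in $U^-$.

At a point of $U^-$, each monomial of degree at least $2$ is a combination
of elements of $\mathcal B$ of degree at least $2$. The quotient algebra
therefore has embedding dimension $\dim F_1-1\ge2$, and $U^-$ is disjoint
from $\CC^\circ$. So the closure of $\psi(V_1)$ in $\CC$ is a boundary
divisor.
\end{proof}

\subsection{An example}
Let $n=2$, $d=3$, $\gamma=(t,t^2)$, and assume $2\ne0$ in $\kk$. Then
$F_1=\langle1,t,t^2\rangle$ and $J=(y_1^2,y_2^2)$. If $D$ is invisible, the
relation $y_2-y_1^2$ gives $Dy_2\in F_1$, and the relation $y_2^2$ gives
$2t^2Dy_2\in F_1$. So $Dy_2$ is a multiple of $t^2$, and $\gamma$ is rigid.
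The divisor is the familiar one, of the singularities $I_{2,2}$.

\section{The test curve of a projective variety}\label{sec:curve}

\subsection{The construction}\label{sec:construction}
Let $X\subset\PP^m$ be an integral projective variety over $\kk$, of
dimension $q>0$. Let $\Gamma=\kk[x_0,\dots,x_m]/I_X$ be its homogeneous
coordinate ring, and assume $x_0\ne0$ in $\Gamma$.

\begin{lemma}\label{embed}
There is an injective homomorphism $\Gamma\to\kk[[t]]$ which sends $x_0$ to
$t$ and every $x_i$ into $t\kk[[t]]$.
\end{lemma}

\begin{proof}
Choose a smooth point of $X$ with $x_0\ne0$, and regular parameters
$v_1,\dots,v_q$ there. Since $\kk((t))$ has infinite transcendence degree,
there are $\phi_1,\dots,\phi_q\in t\kk[[t]]$ such that
$t,\phi_1,\dots,\phi_q$ are algebraically independent. The substitution
$v_i=\phi_i$ maps the local ring of the point to $\kk[[t]]$. The image has
transcendence degree $q$, so this map is injective, and $t$ is
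transcendental over the image. Now send $f\in\Gamma_l$ to $t^l$ times the
image of $f/x_0^l$.
\end{proof}

We fix this embedding, and choose three integers depending only on $X$:
\begin{itemize}
\item $\rho\ge3$, such that $\Gamma_{\rho-1}=H^0(\OO_X(\rho-1))$ and
$H^i(\OO_X(\rho-1-i))=0$ for all $i\ge1$;
\item $N$, such that $\Gamma_{\le\rho+1}\to\kk[t]/t^N$ is injective (thus
$N\ge\rho+2$);
\item $r\ge N+3$, such that $r\ne0$ in $\kk$.
\end{itemize}
Given $d$, write
\[
d=rL-M,\qquad 2\le M\le r+1 .
\]
For all sufficiently large $d$ we have
\begin{equation}\label{sizes}
L\ge4N,\qquad L\ge2N+M,\qquad m+1+L-N\le d ,
\end{equation}
and then $d\ge(N+2)L$. We assume this from now on, and we let $n\ge d$.
Adding coordinates which vanish on $X$ does not affect $\rho$, $N$ or $r$,
so we may arrange that $n=m+1+L-N$.

Introduce the set of exponents
\[
\Sigma=\{1\}\cup\{N,N+1,\dots,L\}\setminus\{2N-1\}.
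\]
We name the $n$ variables of $P$ as $x_0,\dots,x_m$ and $z_a$, for
$a\in\Sigma$, $a\ge N$. We also write $z_1=x_0=y_1$. Let
$g_i\in t\kk[t]$ be the polynomial of degree less than $N$ which agrees with
the image of $x_i$ modulo $t^N$. Our test curve is
\begin{equation}\label{thecurve}
\gamma(x_i)=g_i(t),\qquad\gamma(z_a)=t^a\quad(a\in\Sigma).
\end{equation}

Denote by $E_{\le c}$ the span of $1,t,\dots,t^c$ in $E$. We will use the
following properties of the filtration $F_\bullet$.

\begin{lemma}\label{filtration}
\begin{enumerate}
\item $F_l\subset E_{\le lL}$, and the coefficient of $t^{2N-1}$ vanishes on
$F_1$.
\item If $l\ge2$ and $(l-1)L<c\le lL$, then $c$ is a sum of $l$ integers
from $[2N,L]\subset\Sigma$.
\item If $l\ge2$, then $t^c\in F_l$ for $N\le c\le lL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear. The sums in (2) fill the interval $[2Nl,lL]$, and
$2Nl\le(l-1)L$ because $L\ge4N$. Statement (3) follows from (2) and from
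$t^{2N-1}=\gamma(z_1z_{2N-2})$.
\end{proof}

\subsection{Recovering the variety}
We regard $X$ as a subvariety of $\PP^{n-1}=\operatorname{Proj}P$, lying in
the subspace $\{z_a=0,\ a\ge N\}$. The polynomial curve \eqref{thecurve}
also defines a scheme at infinity: substitute $t=1/u$, multiply all
coordinates by $u^L$, and reduce modulo $u^L$. The resulting map
$\Spec\kk[u]/u^L\to\PP^{n-1}$ has $z_L=1$ and $z_{L-1}=u$. So it is a closed
embedding, and its image $Y$ is disjoint from $X$. A form $f\in P_l$
vanishes on $Y$ exactly when the polynomial obtained from $f$ by the
substitution \eqref{thecurve} has degree at most $(l-1)L$.

\begin{lemma}\label{union}
Let $Z=X\sqcup Y$. The ideal sheaf $\II_Z$ is $\rho$-regular, and
$J_l=H^0(\II_Z(l))$ for $3\le l\le\rho+1$.
\end{lemma}

\begin{proof}
For $l\ge2$, the monomials of degree $l$ in $z_{2N},\dots,z_L$ vanish on $X$
and span $H^0(\OO_Y(l))$, by Lemma \ref{filtration}(2). Hence
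$P_{\rho-1}\to H^0(\OO_Z(\rho-1))$ is surjective, which means that
$H^1(\II_Z(\rho-1))=0$. For $i\ge2$, the group $H^i(\II_Z(\rho-i))$ is a
quotient of $H^{i-1}(\OO_X(\rho-i))=0$. This is the regularity.

Let $f\in P_l$ with $3\le l\le\rho+1$. Since $lL\le d$, no truncation occurs
in $\gamma(f)$. Modulo $t^N$, the element $\gamma(f)$ is the image of the
class $\bar f\in\Gamma_l$ of $f$.

Suppose $f\in J_l$, that is, $\gamma(f)\in F_{l-1}$. Then $\gamma(f)$ has
degree at most $(l-1)L$, so $f$ vanishes on $Y$. Also, $\bar f$ is congruent
modulo $t^N$ to an element of $\Gamma_{\le l-1}$, so $\bar f=0$ by the
choice of $N$. Conversely, if $f$ vanishes on $Z$, then $\gamma(f)$ is a
combination of the $t^c$ with $N\le c\le(l-1)L$. It lies in $F_{l-1}$ by
Lemma \ref{filtration}(3).
\end{proof}

The next lemma is a standard consequence of regularity. It holds for any
test curve.

\begin{lemma}\label{flat}
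Let $Z\subset\PP^{n-1}$ be a closed subscheme with $\rho$-regular ideal
sheaf, and assume that $J_l=H^0(\II_Z(l))$ for $l=\rho,\rho+1$. Then over a
neighborhood of $J$ in $U^0$ there is a flat projective family whose fiber
at $J$ is $Z$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of $U^0$ at the point underlying $J$, and let
$\II\subset R[y]$ be the tautological ideal. It is homogeneous, and each
$\II_l$ is a direct summand of $R[y]_l$.

By regularity, the ideal $\bigoplus_{l\ge\rho}H^0(\II_Z(l))$ is generated in
degree $\rho$, and its syzygies are generated by linear ones \cite{eg}.
Nakayama's lemma shows that $R[y]_1\otimes\II_\rho\to\II_{\rho+1}$ is
surjective. So its kernel $K$ is free and commutes with base change. The
complex
\[
R[y]\otimes K\longrightarrow R[y]\otimes\II_\rho\longrightarrow R[y]
\]
therefore becomes exact in the middle after tensoring with $\kk$. Hence its
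cokernel has vanishing $\operatorname{Tor}_1$ with the residue field, and is
free in each degree. The subscheme defined by $\II_\rho$ is thus flat over
$R$, and it spreads out to a neighborhood.
\end{proof}

\begin{prop}\label{family}
For the test curve \eqref{thecurve}, there is a flat projective family
$\mathcal X$ over a neighborhood of $J$ in $U^0$ whose fiber at $J$ is $X$.
\end{prop}

\begin{proof}
Lemmas \ref{union} and \ref{flat} give a flat family $\mathcal Z$ over $R$
with fiber $X\sqcup Y$. Let $\mathcal Y\subset\mathcal Z$ be the open set of
points which are isolated in their fibers.

Over the henselization of $R$, the scheme $\mathcal Z$ splits into two open
and closed parts, with geometric closed fibers $X$ and $Y$. The second part
is finite. All fibers of the first part are geometrically integral of
dimension $q>0$, since this is an open condition in flat projective families
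\cite[12.2.4]{ega}. So the second part is the pull-back of $\mathcal Y$, and
$\mathcal Y$ is closed by faithful flatness. We take
$\mathcal X=\mathcal Z\setminus\mathcal Y$ and spread it out.
\end{proof}

\section{Rigidity of the test curve}\label{sec:rigid}

\begin{prop}\label{rigid}
If $d+1\ne0$ in $\kk$, then the test curve \eqref{thecurve} is rigid.
\end{prop}

Clearly $\dim F_1\ge3$. Let $D$ be an invisible derivation. We will show
that $D$ is determined by a single coefficient, first on the variables
$z_a$, and then on the variables $x_i$.

\subsection{The equations}
For $a\in\Sigma$ write
\[
Dz_a=\sum_{j\in\Z}\eps_a^{(j)}\,t^{a+j},
\]
where $\eps_a^{(j)}=0$ unless $1\le a+j\le d$. Recall that
$\eps_1^{(j)}=0$ for all $j$. Our equations will not mix different values of
$j$, so we fix $j$ and drop it from the notation.

For a monomial $\mu=z_{a_1}\cdots z_{a_l}$, put $|\mu|=\sum a_i$ and
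$\eps(\mu)=\sum\eps_{a_i}$. If $0\le|\mu|+j\le d$, then $\eps(\mu)$ is the
coefficient of $t^{|\mu|+j}$ in $D\mu$. The ideal $I$ contains $\mu-\mu'$
whenever $|\mu|=|\mu'|$, and it contains $\mu$ whenever $|\mu|>d$. So
\eqref{invisible} and Lemma \ref{filtration}(1) give three kinds of
equations.
\begin{itemize}
\item[(a)] If $\mu,\mu'$ have degree at most $l$, $|\mu|=|\mu'|$, and
$(l-1)L<|\mu|+j\le d$, then $\eps(\mu)=\eps(\mu')$.
\item[(b)] If $\mu$ has degree $r$, $|\mu|>d$, and $(r-1)L<|\mu|+j\le d$,
then $\eps(\mu)=0$.
\item[(c)] If $j=-1$, then $\eps_{2N}=2\eps_N$.
\end{itemize}
Equation (c) is the coefficient of $t^{2N-1}$ in $D(z_{2N}-z_N^2)\in F_1$.
It is the reason why $2N-1$ was omitted from $\Sigma$.

\subsection{Solving the equations}

\begin{lemma}\label{solve}
If $j\ne0$, then $\eps_a=0$ for all $a\in\Sigma$. If $j=0$, then
$\eps_a=\alpha(a-1)$ for all $a\in\Sigma$, with a constant $\alpha$.
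\end{lemma}

\begin{proof}
For $j\le-L$ there is nothing to prove. Suppose $j\ge NL$. Each $z_a$ with
$a>1$ is expressed through variables of smaller index by one of the
relations
\[
z_N-z_1^N,\qquad z_a-z_1z_{a-1},\qquad z_{2N}-z_N^2 .
\]
They have degree at most $N$, so (a) applies whenever $a+j\le d$. Since
$\eps_1=0$, induction on $a$ gives $\eps_a=0$.

From now on let $-L<j<NL$, and put $\Sigma_j=\{a\in\Sigma;\ a+j\ge1\}$. We
claim that there are constants $\alpha,\beta$ with
\begin{equation}\label{affine}
\eps_a=\alpha a+\beta\qquad\text{for all }a\in\Sigma_j .
\end{equation}
If $j=1-L$, then $\Sigma_j=\{L\}$, and we take $\alpha=0$. Otherwise choose
$\alpha,\beta$ so that \eqref{affine} holds for $a=L-1$ and $a=L$. For
$a\in\Sigma_j$ we have $L<a+L+j\le d$, because $d\ge(N+2)L$. So (a) applies
to the quadratic relations
\[
z_az_L-z_{a+1}z_{L-1}\quad(2N\le a\le L-2),\qquad
z_az_L-z_{a+2N}z_{L-2N}\quad(a<2N).
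\]
In each of them the other indices are larger than $a$ and lie in $[2N,L]$.
Descending induction on $a$ proves \eqref{affine}. It remains to find
$\alpha$ and $\beta$.

\emph{The case $j\ge0$.} Here $\Sigma_j=\Sigma$, and $\eps_1=0$ gives
$\beta=-\alpha$. This settles $j=0$. If $j\ge1$, then (a) applies to
$z_L-z_1z_{L-1}$, and gives $\alpha=0$.

\emph{The case $j<0$.} We apply (b) to the monomials $z_L^{r-1}z_{L-i}$. As
$d=rL-M$, the hypotheses of (b) hold for
\begin{equation}\label{range}
\max(0,M+j)\le i<\min(M,L+j).
\end{equation}
For such $i$ we have $L-i\in\Sigma_j$, by \eqref{sizes}. Hence
\begin{equation}\label{top}
\alpha(rL-i)+r\beta=0 .
\end{equation}
Recall that $r\ne0$ in $\kk$. There are three possibilities.
\begin{itemize}
\item If $j=1-L$, then $\alpha=0$, and $i=0$ satisfies \eqref{range}. So
$\beta=0$.
\item If $2-L\le j\le-2$, then each of the numbers $M$, $-j$, $L+j$, $L-M$
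is at least $2$. So two consecutive integers satisfy \eqref{range}, and
$\alpha=\beta=0$.
\item If $j=-1$, then (c) gives $\beta=0$. The value $i=M-1$ satisfies
\eqref{range}, and \eqref{top} becomes $\alpha(d+1)=0$. So $\alpha=0$.
\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
The constant $\alpha$ for $j=0$ is a linear function of $D$. It suffices to
show that $D=0$ if this constant vanishes. In that case $Dz_a=0$ for all
$a\in\Sigma$, by Lemma \ref{solve}.

The relation $x_i-g_i(z_1)$ has degree less than $N$. Therefore
$Dx_i\in F_{N-2}\subset E_{\le(N-2)L}$, and no truncation occurs in the
product $t^LDx_i$. By Lemma \ref{filtration}(2), there is a quadratic form
$Q$ in the $z_a$ with $x_iz_L-Q\in I$. Hence
$t^LDx_i\in F_1\subset E_{\le L}$. Since $Dx_i$ is divisible by $t$, it is
zero.
\end{proof}

\section{The main result}\label{sec:main}

\subsection{Boundary divisors}
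We can now put the pieces together.

\begin{thm}\label{main}
Let $X$ be an integral projective variety of positive dimension over an
algebraically closed field $\kk$. There is an integer $d_0$ with the
following property. Let $d\ge d_0$, $d+1\ne0$ in $\kk$, and $n\ge d$. Then
the curvilinear component $\CC$ of colength $d+1$ in $n$ variables has a
boundary divisor $\Delta$, an open subset of which carries a flat projective
family with $X$ as the fiber over a $\kk$-point.
\end{thm}

\begin{proof}
Take $d_0$ so that \eqref{sizes} holds for $d\ge d_0$, and consider the test
curve \eqref{thecurve}. It is rigid by Proposition \ref{rigid}. So
Proposition \ref{criterion} gives a boundary divisor with
$J\in\Delta\cap U\subset U^-$. Pull back the family of Proposition
\ref{family} along $\pi:U^-\to U^0$. As $\pi(J)=J$, its fiber at $J$ is $X$.
\end{proof}

\subsection{Dependence on the characteristic}
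We need the following case of \cite[Theorem 1.1]{vakil}. \emph{For every
prime $p$ there is a smooth connected projective surface $X_p$ over $\Fp$
such that $p=0$ in its versal deformation ring over the Witt vectors.} The
first non-liftable varieties are due to Serre \cite{serre}.

\begin{thm}\label{charthm}
Let $p$ be a prime. For all sufficiently large $d$ with $p\nmid d+1$, and
all $n\ge d$, the following hold.
\begin{enumerate}
\item The curvilinear component has a boundary divisor which is vertical at
$p$. In particular, $\CC\otimes\Fp$ is reducible.
\item For $k\ge n(d+1)$ we have
\[
\Tp_d^{n\to k}[p]\ne\Tp_d^{n\to k}[0].
\]
The degree of $\Tb_d\subset\J_d(n,k)$ is strictly smaller in characteristic
$p$ than in characteristic zero.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{main} to $X_p$. Suppose that $\Delta$ is horizontal. Then
it is flat over $\Z$, and so is the completed strict henselization of its
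local ring at the point with fiber $X_p$. This gives a deformation of $X_p$
over a complete local ring in which $p\ne0$, a contradiction. So $\Delta$ is
vertical at $p$. Statement (2) follows from Proposition \ref{transfer}(2).
\end{proof}

For fixed $d$, $n$ and $k$, all but finitely many fibers of
$\boldsymbol\Theta$ over $\Z$ are geometrically integral. So only finitely
many primes are exceptional for a given Thom polynomial, but every prime is
exceptional for some of them.

\begin{cor}\label{nomodel}
Let $p,d,n$ be as in Theorem \ref{charthm}, and let $R$ be a discrete
valuation ring of mixed characteristic $(0,p)$. Let $\widetilde\CC$ be a
proper $R$-scheme with a morphism to $\CC\otimes R$ which is surjective on
generic fibers. Then the closed fiber of $\widetilde\CC$ is reducible.
\end{cor}

\begin{proof}
The image is closed, and it contains the generic fiber, which is dense by
flatness. So the closed fiber of $\widetilde\CC$ maps onto that of
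$\CC\otimes R$, which is reducible.
\end{proof}

Thus no tower of flag bundles or toric fibrations defined over $\Z$ maps
onto $\CC$. Neither does a subvariety of such a tower, however singular,
which remains irreducible modulo $p$.

\subsection{Moduli and fixed points}
We now work over $\C$. We use the coarse moduli spaces of canonically
polarized manifolds \cite{viehweg}, which are defined over $\overline\Q$. We
also use that $\mathcal M_g$ is of general type, hence not uniruled, for
$g\ge24$ \cite{hm,eh}.

\begin{thm}\label{modulithm}
\begin{enumerate}
\item Let $H$ be an irreducible component of a moduli space of canonically
polarized manifolds, for instance $H=\mathcal M_g$. For all sufficiently
large $d$, and all $n\ge d$, $k\ge n(d+1)$, the variety $\Tb_d$ has a prime
divisor, disjoint from $\Theta_d$, with a dominant rational map to $H$.
\item Let $g\ge24$, let $d$ be sufficiently large, and $n\ge d$. Let
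$\widetilde\CC$ be a smooth projective variety with an action of a torus
$T$. Let $\widetilde\CC\to\CC\otimes\C$ be a surjective morphism which
intertwines a one-parameter subgroup of $T$ with the scaling action. Then
some component of $\widetilde\CC^{\,T}$ dominates $\mathcal M_g$. In
particular, $\widetilde\CC^{\,T}$ is infinite.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a complex manifold $X$ whose moduli point in $H$ is generic over
$\overline\Q$. The family of Proposition \ref{family} is smooth and
canonically polarized near $J$. So it defines a morphism $\sigma$ from a
neighborhood of $J$ in $U^0\otimes\overline\Q$ to the moduli space. The
image under $\sigma$ of any irreducible $\overline\Q$-subvariety through $J$
is irreducible and contains the generic point of $H$. It is therefore a
dense subset of $H$.

The same holds for $\sigma\circ\pi$ and a component of
$\Delta\otimes\overline\Q$ through $J$. Together with Proposition
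\ref{transfer}(1), this proves (1).

For (2), take $H=\mathcal M_g$, and let $Z_0$ be a component of
$U^0\otimes\overline\Q$ through $J$. The fiber of $\widetilde\CC$ over a
point of $Z_0$ is projective and invariant under the one-parameter subgroup,
so it contains a fixed point of this subgroup. Hence some component
$\widetilde\CC_1$ of the fixed locus of the subgroup has $Z_0$ in its image.
Composing with $\sigma$, we get a dominant rational map
$\widetilde\CC_1\dashrightarrow\mathcal M_g$.

The variety $\widetilde\CC_1$ is smooth, projective and $T$-invariant. By
\cite{bb}, it has an open subset which is a bundle of affine spaces over a
component $\widetilde\CC_2$ of $\widetilde\CC^{\,T}$. Since $\mathcal M_g$
is not uniruled, our map is constant on the general fiber of this bundle. So
$\widetilde\CC_2$ dominates $\mathcal M_g$.
\end{proof}

\begin{rem}
Statement (2) holds already for $n=4$ and infinitely many $d$, since it does
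not need a divisor. Embed the general curve $X$ in $\PP^3$, choose the
series in Lemma \ref{embed} to be convergent, and let
$d+1=\dim\Gamma_{\le e}$ with $e$ large. The Wronskian of
$\Gamma_{\le e}$ is nonzero at a general point $t_0$, so
$\Gamma_{\le e}\to\C[t]/(t-t_0)^{d+1}$ is bijective. After a translation,
this gives a curvilinear ideal with leading ideal $I_X+\m^{e+1}$. Lemma
\ref{flat} then provides the map $\sigma$.
\end{rem}

\section{What does this mean for $\QQ_d$?}\label{sec:q}

Consider the space of commutative multiplication tables
\[
e_ie_j=\sum_{l=i+j}^{d}u_{ij}^l\,e_l,\qquad1\le i,j\le d .
\]
The group $B_d$ of triangular changes of basis acts on it, and the diagonal
torus has the weights $z_i+z_j-z_l$, in the notation of \cite{bsz}. The
polynomial $\QQ_d$ is the multidegree of the closure of the $B_d$-orbit of
the table $e_ie_j=e_{i+j}$; see \cite[\S7]{bsz} and \cite{kaz}. This
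definition makes sense in characteristic $p$, and gives a polynomial
$\QQ_d[p]$. The orbit has dimension $\binom d2$ in every characteristic,
since the stabilizer is the automorphism group of $tE$.

\begin{cor}\label{qcor}
For every prime $p$, and all sufficiently large $d$ with $p\nmid d+1$, we
have $\QQ_d[p](1,\dots,1)<\QQ_d[0](1,\dots,1)$.
\end{cor}

\begin{proof}
Let $\widehat\OO$ be the closure of the orbit over $\Z$. Its fiber over
$\Fp$ has pure dimension $\binom d2$ and multidegree $\QQ_d[0]$. All weights
equal $1$ at $(1,\dots,1)$. So, as in Proposition \ref{transfer}, it
suffices to find a point of this fiber which is not in the closure of the
orbit over $\Fp$.

By Theorem \ref{charthm}, with $n=d$, there is an ideal $I\in\CC(\Fp)$ which
is not a limit of curvilinear ideals in characteristic $p$. Extend it to an
$R$-point of $\CC$ with curvilinear generic point, where $R$ is a discrete
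valuation ring of mixed characteristic with residue field $\Fp$. The
quotient of $\J_d(n)$ is a free $R$-module $\mathcal A$ of rank $d$.
Intersect $\mathcal A$ with the powers of its generic fiber, and choose a
basis adapted to the resulting flag. The multiplication table is then an
$R$-point of $\widehat\OO$.

Suppose that its reduction were a limit of tables in the orbit over $\Fp$.
Send each $y_i$ to the same combination of $e_1,\dots,e_d$ as in
$\J_d(n)/I$. For nearby tables this defines surjections from $\J_d(n)$,
whose kernels are curvilinear and tend to $I$. This is a contradiction.
\end{proof}

The closure of the torus orbit of the same table is the spectrum of a
semigroup ring, so its class is the same over every field. A reduction of
$\QQ_d$ to this toric variety, or to any other combinatorial object, must
therefore use characteristic zero in an essential way.

We close with three questions which our method leaves open. What is the
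smallest $d$ for which $\QQ_d$ depends on the characteristic? Do the
equidimensional Thom polynomials $\Tp_d^{n\to n}$ depend on it? Does Theorem
\ref{modulithm}(2) hold for $n=3$?

\section{List of notations}\label{sec:list}
\begin{itemize}
\item $P$, $E$, $\J_d(n,k)$: the polynomial ring, the ring $\kk[t]/t^{d+1}$,
and the space of map-jets [\S\ref{sec:basic}].
\item $\Theta_d$, $\Tp_d^{n\to k}[p]$: the Morin singularities, and their
Thom polynomial in characteristic $p$ [\S\ref{sec:basic}].
\item $\CC^\circ\subset\CC$, $\Delta$: the curvilinear ideals, their closure
over $\Z$, and a boundary divisor [\S\ref{sec:basic}].
\item $\gamma$, $I$, $J$, $F_l$: a test curve, its kernel, its leading
ideal, and the degree filtration [\eqref{chart}, \eqref{leading}].
\item $U$, $U^0$, $U^-$, $U_J^+$, $\pi$: the scaling chart, its subschemes,
and the retraction [\S\ref{sec:chart}].
\item $\Gamma$, $\rho$, $N$, $r$, $L$, $M$, $\Sigma$, $E_{\le c}$: the data
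of the test curve of $X$ [\S\ref{sec:construction}].
\item $\eps_a^{(j)}$: the coefficients of a derivation [\S\ref{sec:rigid}].
\item $\QQ_d[p]$: the class of the Borel orbit closure in characteristic $p$
[\S\ref{sec:q}].
\end{itemize}

\end{document}
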